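\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\K}{{\sf K}}
\newcommand{\Cc}{{\sf C}}
\newcommand{\Q}{{\sf Q}}
\newcommand{\m}{{\sf m}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\step}[1]{\medskip\noindent{\it\underline{#1}.}}

\title[Optimal volume growth under Sobolev inequalities]{Optimal volume growth under Sobolev inequalities\\ and a conjecture of Ledoux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sobolev inequality, Gagliardo--Nirenberg inequality, volume growth, optimal constant, isoperimetric profile, expander graphs.}

\begin{document}

\begin{abstract}
Ledoux conjectured that on a complete Riemannian manifold supporting the Sobolev inequality with the Euclidean constant, every ball has at least Euclidean volume. Carron and Krist\'aly confirmed this at infinity, provided that the volume ratio converges. We first remove the convergence hypothesis, and all hypotheses on extremal functions: on any metric measure space, a Gagliardo--Nirenberg--Sobolev inequality gives the sharp bound for the upper limit of the volume ratio. We then disprove the conjecture in every dimension $n\geq2$ and for every inequality of this family, even for the lower limit at infinity and under non-positive sectional curvature. For the Sobolev inequality we characterize the optimal constant $\kappa(n,p)<1$ that replaces the conjectured value $1$, and we show that a smooth manifold attains it.
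\end{abstract}

\maketitle

\section{Introduction and Main results}

Sobolev inequalities prevent balls from collapsing. Let $(M,g)$ be a complete $n$-dimensional Riemannian manifold, let $1<p<n$, and suppose that
\begin{equation}\label{Sob}
\|u\|_{L^{np/(n-p)}(M)}\leq \Cc\,\|\nabla u\|_{L^p(M)},\qquad u\in C_0^\infty(M).
\end{equation}
Then $V_g(B_x(\rho))\geq c(n,p)\Cc^{-n}\rho^n$ for all balls; see Akutagawa \cite{Ak}, Carron \cite{Ca96} and Bakry, Coulhon, Ledoux and Saloff-Coste \cite{BCLS}. The constant $c(n,p)$ comes from an iteration and is not sharp.

Ledoux \cite{Le99} proved that if ${\rm Ric}\geq0$ and $\Cc$ is the Euclidean constant of Aubin and Talenti \cite{Au,Ta}, then $M$ is isometric to $\R^n$. In \cite[p.~362]{Le00} he conjectured that, for this value of $\Cc$ and with no condition on the curvature,
\begin{equation}\label{conj}
V_g(B_x(\rho))\geq\omega_n\rho^n\qquad\text{for all }x\in M,\ \rho>0,
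\end{equation}
where $\omega_n$ is the volume of the Euclidean unit ball. For $p=1$ this follows by integrating the isoperimetric inequality. Carron \cite{Ca12} obtained \eqref{conj} in the limit $\rho\to\infty$, when the volume ratio has a limit. Krist\'aly \cite{Kr} extended that result to metric measure spaces and to the Gagliardo--Nirenberg--Sobolev family. Our purpose is to find out what holds when no limit is assumed.

We work in the framework of \cite{Kr}. Throughout, $N,p>1$, $q,r>0$ and $\theta\in(0,1]$ satisfy
\begin{equation}\label{bal}
\frac1q=\theta\Big(\frac1p-\frac1N\Big)+\frac{1-\theta}r,
\end{equation}
and $p'=p/(p-1)$. A metric measure space $(X,{\sf d},\m)$ is complete and separable, with a locally finite Borel measure of full support, and $|\nabla u|$ is the minimal $p$-weak upper gradient. We consider the inequality
\begin{equation}\label{GN}
\|u\|_{L^q(X,\m)}\leq\Cc\,\|\nabla u\|_{L^p(X,\m)}^\theta\|u\|_{L^r(X,\m)}^{1-\theta},\qquad u\in W^{1,p}_{\rm loc}(X,\m)\cap L^q(X,\m).
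\end{equation}
Let $\K$ be its best constant on the model cone $(\R_+,|\cdot|,\m_N)$, where $\m_N=N\omega_Nt^{N-1}{\rm d}t$ and $\omega_N=\pi^{N/2}/\Gamma(N/2+1)$. When $N$ is an integer, $\K$ is the best constant in $\R^N$. The volume ratio is denoted by
$$\Theta_x(\rho)=\frac{\m(B_x(\rho))}{\omega_N\rho^N}.$$

According to \cite[Theorem 1.1]{Kr}, inequality \eqref{GN} implies $\lim_{\rho\to\infty}\Theta_x(\rho)\geq(\K/\Cc)^{N/\theta}$ under two hypotheses. The limit must exist, and the model inequality must have a $C^1$ extremal with certain monotonicity, regularity and decay properties. Our first result removes both and is uniform over all scales.

\begin{theorem}\label{T1} {\rm (Volume growth without additional hypotheses)}
For every $\varepsilon\in(0,1)$ there is $\Lambda>1$, depending only on $\varepsilon$ and the parameters in \eqref{bal}, with the following property. If $(X,{\sf d},\m)$ supports \eqref{GN}, then
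$$\sup_{\rho_0\leq\rho\leq\Lambda\rho_0}\Theta_x(\rho)\geq(1-\varepsilon)\Big(\frac\K\Cc\Big)^{N/\theta}\qquad\text{for all }x\in X,\ \rho_0>0.$$
In particular, both $\limsup_{\rho\to\infty}\Theta_x(\rho)$ and $\limsup_{\rho\to0}\Theta_x(\rho)$ are at least $(\K/\Cc)^{N/\theta}$.
\end{theorem}

The model cone, with any multiple of $\m_N$, shows that the bound is sharp. For $\theta=1$ and lower and upper limits $l<L$ at infinity, \cite[Remark 3.1(b)]{Kr} bounds $L$ only up to a power of $L/l$. Theorem \ref{T1} shows that this factor is unnecessary.

We next ask for the best bound valid at \emph{every} radius, in the case $\theta=1$ of Ledoux's conjecture. Thus $p<N$ and $q=Np/(N-p)$. Let $\mathcal G$ be the convex set of measurable functions $g:(0,1)\to[0,\infty)$ such that
$$\int_0^1g(v)\Big(\int_0^v\varphi\Big)^{p'}\dd v\leq\K^{p'}\|\varphi\|_{L^{q'}(0,1)}^{p'}\qquad\text{for all }\varphi\geq0,$$
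and define
\begin{equation}\label{kappa}
\mathcal R=\sup_{g\in\mathcal G}\int_0^1g^{1/p'}\dd v,\qquad \kappa(N,p)=\frac1{\omega_N\mathcal R^N}.
\end{equation}

\begin{theorem}\label{T2} {\rm (Optimal non-collapsing)}
Let $\theta=1$. If $(X,{\sf d},\m)$ supports \eqref{GN}, then
\begin{equation}\label{opt}
\m(B_x(\rho))\geq\kappa(N,p)\Big(\frac\K\Cc\Big)^N\omega_N\rho^N\qquad\text{for all }x\in X,\ \rho>0,
\end{equation}
and $\kappa(N,p)$ cannot be replaced by a larger number. Moreover,
\begin{equation}\label{bounds}
\Big(1-\frac1N\Big)^{N/p'}\kappa_*\leq\kappa(N,p)\leq\kappa_*,\qquad\text{where}\quad\kappa_*=p\Big(\frac{N-p}{N-1}\Big)^{N-1}<1.
\end{equation}
\end{theorem}

The two bounds in \eqref{bounds} always differ by a factor smaller than $e$. Both tend to $1$ as $p\to1$, in agreement with the isoperimetric case.

The optimality in Theorem \ref{T2} is shown by weighted half-lines, which say nothing about \eqref{conj}. A smooth manifold is almost Euclidean at small scales, so it can support \eqref{GN} with $\Cc=\K$ only with no room for error. Our main result shows that smoothness nevertheless brings no improvement.

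\begin{theorem}\label{T3} {\rm (Failure of Ledoux's conjecture)}
Let $N=n\geq2$ be an integer, and let $p,q,r,\theta$ be any parameters as in \eqref{bal}.
\begin{enumerate}
\item[(i)] There is a complete connected $n$-dimensional Riemannian manifold of non-positive sectional curvature which supports \eqref{GN} with the Euclidean constant $\Cc=\K$ and satisfies
$$\liminf_{\rho\to\infty}\frac{V_g(B_x(\rho))}{\omega_n\rho^n}<1\qquad\text{for every }x.$$
\item[(ii)] If $\theta=1$, then for every $\Cc\geq\K$ there is a complete connected $n$-dimensional Riemannian manifold of non-positive sectional curvature which supports \eqref{Sob} and satisfies
$$\liminf_{\rho\to\infty}\frac{V_g(B_x(\rho))}{\omega_n\rho^n}=\kappa(n,p)\Big(\frac\K\Cc\Big)^n\qquad\text{for every }x.$$
\end{enumerate}
\end{theorem}

Thus \eqref{conj} is false for all $n\geq2$ and $p\in(1,n)$, and \eqref{opt} is its optimal replacement. Also, the upper limit at infinity in Theorem \ref{T1} cannot be replaced by the lower limit.

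The proof of Theorem \ref{T1} uses dilated radial test functions, as do \cite{Ca12,Kr}, but it averages over the dilations instead of passing to a limit. The proof of Theorem \ref{T2} uses the volume as a variable, together with the duality familiar from weighted Hardy inequalities. The upper bound in \eqref{bounds} is a comparison of capacities in the spirit of Maz'ya \cite{Ma}.

For Theorem \ref{T3} we realize one-dimensional profiles as lower bounds for isoperimetric profiles of manifolds. To do so we glue flat cylinders along slits, following a sequence of expander graphs. Building manifolds from expanders is a classical device; see Buser \cite{Bu}, and Papasoglu and Swenson \cite{PS} for an application to isoperimetric profiles. It is also known that Sobolev inequalities with $p>1$ are weaker than isoperimetry; see Coulhon and Ledoux \cite{CL}. The additional difficulty here is to keep the exact constants at all scales.

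Section \ref{S2} collects the tools. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}. The manifolds are constructed in Section \ref{S5}, and Theorem \ref{T3} is proved in Section \ref{S6}. Section \ref{S7} contains some comments and open questions.

\section{Preliminaries}\label{S2}

We put
$$\alpha=\frac{q\theta}p,\qquad\gamma=\frac{q(1-\theta)}r,\qquad\sigma=\alpha+\gamma=1+\frac{q\theta}N>1,\qquad \beta=p'\Big(1-\frac1N\Big).$$

\subsection{Radial test functions}
Fix $x\in X$ and write $d={\sf d}(x,\cdot)$. Suppose that $\m(B_x(\rho))<\infty$, and let $u\geq0$ be a $C^1$ function on $\R_+$ vanishing on $[\rho,\infty)$. Then $|\nabla(u\circ d)|\leq|u'|\circ d$, so \eqref{GN} gives
\begin{equation}\label{rad}
\int u(d)^q\dd\m\leq\Cc^q\Big(\int|u'(d)|^p\dd\m\Big)^\alpha\Big(\int u(d)^r\dd\m\Big)^\gamma.
\end{equation}
Our lower bounds use only \eqref{rad}. Replacing $\m$ by $\lambda\m$ replaces $\Cc$ by $\lambda^{-\theta/N}\Cc$, so we may assume $\Cc=\K$ when proving them. We recall the classical non-sharp estimate.

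\begin{lemma}\label{rough}
If \eqref{GN} holds with $\Cc=\K$, then $\Theta_x(\rho)\geq c_0$ for all $x$ and $\rho$, where $c_0>0$ depends only on the parameters.
\end{lemma}

\begin{proof}
Assume $\m(B_x(\rho))<\infty$. Let $\rho_k=\rho(1+2^{-k})/2$ and $y_k=\rho^{-N}\m(B_x(\rho_k))$. Apply \eqref{rad} to a cut-off equal to $1$ on $[0,\rho_{k+1}]$ and to $0$ on $[\rho_k,\infty)$, with slope at most $2^{k+3}/\rho$. This gives $y_{k+1}\leq\K^q2^{(k+3)q\theta}y_k^\sigma$. Since $\sigma>1$, we get $y_k\to0$ if $y_0$ is below a threshold depending only on the parameters. This is impossible, because $\m(B_x(\rho/2))>0$.
\end{proof}

By rearrangement, truncation and mollification, $\K$ is also the best constant on the model cone among non-increasing, compactly supported smooth functions that are constant near $0$.

\subsection{Profiles and blocks}
A \emph{profile} is a measurable function $J:(0,\infty)\to(0,\infty]$. One should think of $J(v)$ as the perimeter of the ball of volume $v$, whose radius is then $\int_0^v1/J$. Let $\mathcal U$ be the class of non-increasing, absolutely continuous, compactly supported functions on $[0,\infty)$. For $u\in\mathcal U$ put
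$$F(u)=\int_0^\infty u^q\dd v,\qquad E_J(u)=\int_0^\infty|u'|^pJ^p\dd v,\qquad G(u)=\int_0^\infty u^r\dd v,$$
with $0\cdot\infty=0$. Let $\Q(J)$ be the least constant such that $F\leq\Q(J)^qE_J^\alpha G^\gamma$ on $\mathcal U$. The model cone corresponds to
$$I_N(v)=N\omega_N^{1/N}v^{1-1/N},\qquad\Q(I_N)=\K.$$

Clearly $\Q$ does not increase when $J$ increases. Writing $J_\lambda(v)=\lambda^{1-1/N}J(v/\lambda)$, we have
\begin{equation}\label{scal}
\Q(J_\lambda)=\Q(J),\qquad\Q(cJ)=c^{-\theta}\Q(J)\qquad(\lambda,c>0).
\end{equation}
Moreover, with $\bar q=\min\{q,1\}$,
\begin{equation}\label{min}
\Q(\min\{J,H\})^{\bar q}\leq\Q(J)^{\bar q}+\Q(H)^{\bar q}.
\end{equation}
Indeed, write $u=u_1+u_2$ with $u_1(v)=\int_v^\infty|u'|\mathbf 1_{\{J\leq H\}}$. Both summands lie in $\mathcal U$ and are at most $u$, and $E_J(u_1)+E_H(u_2)=E_{\min\{J,H\}}(u)$. Now use the subadditivity of $\|\cdot\|_q^{\bar q}$.

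A \emph{block} is a non-decreasing, right-continuous step function $W:[0,1)\to(0,\infty)$ with finitely many steps, whose values and jump points are rational. Put $V_W(t)=\int_0^tW$ and $|W|=V_W(1)$. The profile of $W$ is $I_W=W\circ V_W^{-1}$ on $(0,|W|)$, extended by $\infty$.

\begin{lemma}\label{block}
Let $J$ be a non-decreasing profile, infinite on $[b,\infty)$, with $\Q(J)\leq K'$ and $\ell=\int_0^b1/J\in(0,\infty)$. If $\Cc>0$ and $\mu>b\,\ell^{-N}(K'/\Cc)^{N/\theta}$, then there is a block $W$ with $\Q(I_W)<\Cc$ and $|W|<\mu$.
\end{lemma}

\begin{proof}
After multiplying $J$ by a constant slightly larger than $(K'/\Cc)^{1/\theta}$, we have $\Q(J)<\Cc$ and $b\ell^{-N}<\mu$. Both inequalities persist if $1/J$ is approximated from below, closely enough in $L^1$, by a non-increasing step function, and $b$ is replaced by the end of its support. They also persist under the dilation $J\mapsto J_\lambda$ that makes $\ell=1$.

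Now $J$ is the profile of a step function on $[0,1)$ with integral $b$. A small perturbation makes its data rational. The new profile is at least $cJ_\lambda$ with $c$ and $\lambda$ as close to $1$ as we wish, so \eqref{scal} completes the proof.
\end{proof}

\subsection{Isoperimetry, rearrangement and expanders}\label{facts}
A \emph{domain} is a compact, possibly disconnected, submanifold of full dimension with smooth boundary. We shall use four known results.

\begin{enumerate}
\item[(F1)] (Weil \cite{We}.) On a complete simply connected surface of non-positive curvature, a domain of area $v$ has perimeter at least $I_2(v)=\sqrt{4\pi v}$.
\item[(F2)] (Morgan and Johnson \cite{MJ}.) In a closed Riemannian manifold, isoperimetric regions of small volume are small, nearly round balls. Hence, in the flat torus $(\R/\Z)^k$, sets of sufficiently small volume $v$ have perimeter at least $I_k(v)$.
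\item[(F3)] (P\'olya--Szeg\H o principle; see \cite{Ma,Ta}.) Let $M$ be connected and non-compact, and let $J$ be a profile that is locally bounded away from $0$. Suppose that every domain of volume $v$ has perimeter at least $J(v)$. Then for $f\in C_0^\infty(M)$ the non-increasing rearrangement $u$ of $|f|$ lies in $\mathcal U$, and $E_J(u)\leq\int_M|\nabla f|^p$.
\item[(F4)] (Pinsker \cite{Pi}; see also \cite{Bo}.) There is $c>0$ such that for every $k\geq1$ some graph $\Gamma_k$ on $\{1,\dots,k\}$, of degree at most $4$, satisfies
$$\sum_i|x_i-\bar x|\leq c\sum_{i\sim j}|x_i-x_j|\qquad\text{for all }x\in\R^k,$$
where $\bar x$ is the mean of the $x_i$.
\end{enumerate}

In (F4) one takes cubic expanders for large even $k$, attaches one more vertex for large odd $k$, and uses paths for small $k$. If $M$ in (F3) is complete, then \eqref{GN} holds on $M$ with $\Cc=\Q(J)$. The passage from $C_0^\infty(M)$ to the class in \eqref{GN} is by truncation, cut-off and smoothing.

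\section{Proof of Theorem \ref{T1}}\label{S3}

We assume $\Cc=\K$ and put $L=1-\varepsilon$.

\step{Step 1: the test function}
Since $L^{\sigma-1}<1$, there are $A>1$ and a smooth non-increasing function $u$, constant on $[0,1/A]$ and zero on $[1,\infty)$, such that
\begin{equation}\label{near}
F_0>L^{\sigma-1}\K^qE_0^\alpha G_0^\gamma.
\end{equation}
Here $F_0,E_0,G_0$ are the $\m_N$-integrals of $u^q,|u'|^p,u^r$. Each of these three functions $f$ is absolutely continuous, so Fubini's theorem gives
\begin{equation}\label{cake}
R^{-N}\int f(d/R)\dd\m=-\omega_N\int_{1/A}^1f'(s)s^N\Theta_x(Rs)\dd s
\end{equation}
whenever $\Theta_x(R)<\infty$. Denote the three quantities \eqref{cake} by $F_R,E_R,G_R$. If $\Theta_x$ is replaced by $1$, the right-hand sides become $F_0,E_0,G_0$.

Suppose that $\Theta_x\leq L$ on $[\rho_0,\Lambda\rho_0]$, where $\Lambda>A$, and let $R\in[A\rho_0,\Lambda\rho_0]$. By \eqref{rad} and \eqref{bal}, we have $F_R\leq\K^qE_R^\alpha G_R^\gamma$. Since $u^q$ is non-increasing, \eqref{cake} also gives $F_R\leq LF_0$. Combining the two bounds,
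\begin{equation}\label{homog}
F_R\leq(LF_0)^{1-1/\sigma}\,\K^{q/\sigma}E_R^{\alpha/\sigma}G_R^{\gamma/\sigma}.
\end{equation}
The right-hand side is homogeneous of degree one in $(E_R,G_R)$, which allows us to average.

\step{Step 2: averaging over dilations}
Let $H=\int_{\rho_0}^{\Lambda\rho_0}\Theta_x(\rho)\dd\rho/\rho$. By Lemma \ref{rough}, $H\geq c_0\log\Lambda$. For each $s\in[1/A,1]$,
$$\Big|\int_{A\rho_0}^{\Lambda\rho_0}\Theta_x(Rs)\frac{{\rm d}R}R-H\Big|\leq\log A.$$
Hence the integrals of $F_R,E_R,G_R$ over $[A\rho_0,\Lambda\rho_0]$ with respect to ${\rm d}R/R$ are $HF_0+O(1)$, $HE_0+O(1)$ and $HG_0+O(1)$. The errors are bounded in terms of $u$ and the parameters only.

Integrate \eqref{homog}, apply H\"older's inequality and divide by $H$. We obtain
$$F_0+O(H^{-1})\leq(LF_0)^{1-1/\sigma}\K^{q/\sigma}\big(E_0+O(H^{-1})\big)^{\alpha/\sigma}\big(G_0+O(H^{-1})\big)^{\gamma/\sigma}.$$
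This contradicts \eqref{near} once $\Lambda$ exceeds a number depending only on $\varepsilon$ and the parameters. \hfill$\square$

\section{Proof of Theorem \ref{T2}}\label{S4}

In this section $\theta=1$, so that $q>p$ and $\beta=1+p'/q$. For $\varphi\geq0$ write $\Phi(v)=\int_0^v\varphi$. Since $\int u\varphi=\int|u'|\Phi$ for $u\in\mathcal U$, duality in $L^q$ and in $L^p$ gives
\begin{equation}\label{dual}
\Q(J)^{p'}=\sup\Big\{\int_0^\infty J^{-p'}\Phi^{p'}\dd v:\ \varphi\geq0,\ \|\varphi\|_{q'}\leq1\Big\}.
\end{equation}
Thus $\mathcal R$ is the supremum of $\int_0^11/J$ over the profiles with $\Q(J)\leq\K$ and $J=\infty$ on $[1,\infty)$.

\step{Step 1: proof of \eqref{opt}}
Assume $\Cc=\K$ and $\m(B_x(\rho))<\infty$. Let $\mu=w\dd t+\mu_s$ be the Lebesgue decomposition of the image of $\m|_{B_x(\rho)}$ under $d$. By \eqref{rad},
$$\Big\|\int_t^\rho\psi\Big\|_{L^q(\mu)}\leq\K\|\psi\|_{L^p(\mu)}$$
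for all non-negative $\psi\in C_c(0,\rho)$. By density in $L^p((0,\rho),\mu+{\rm d}t)$ and monotone convergence, this extends to all Borel functions $\psi\geq0$. Setting $\psi=0$ on a Lebesgue-null set that carries $\mu_s$ does not change the left-hand side. Therefore
\begin{equation}\label{hardy}
\Big\|\int_t^\rho\psi\Big\|_{L^q(\mu)}\leq\K\Big(\int_0^\rho\psi^pw\dd t\Big)^{1/p}.
\end{equation}
Every neighbourhood of $0$ has positive $\mu$-measure, so the choice $\psi=\mathbf 1_{\{w=0\}}$ shows that $w>0$ a.e. Hence $V(t)=\int_0^tw$ has an absolutely continuous inverse.

Let $b=V(\rho)\leq\m(B_x(\rho))$, and let $J=w\circ V^{-1}$ on $(0,b)$, extended by $\infty$. If $u\in\mathcal U$ vanishes on $[b,\infty)$, apply \eqref{hardy} to $\psi=|u'(V)|\,w$. This shows that $\Q(J)\leq\K$. By \eqref{scal},
$$\rho=\int_0^b\frac{{\rm d}v}J=b^{1/N}\int_0^1\frac{{\rm d}v}{J_{1/b}}\leq b^{1/N}\mathcal R,$$
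and \eqref{opt} follows.

\step{Step 2: the upper bound in \eqref{bounds}}
Consider a cone followed by a cylinder:
$$J_*(v)=I_N(\min\{v,a\})\ \text{ for }v<1,\qquad J_*=\infty\ \text{ on }[1,\infty),\qquad a=1-\frac1\beta=\frac{N-p}{p(N-1)}.$$
The function $T(v)=\int_v^\infty I_N^{-p'}$ is convex. By the choice of $a$, its tangent line at $a$ is $(1-v)I_N(a)^{-p'}$. Hence $\int_v^\infty J_*^{-p'}\leq T(v)$ for all $v$, with equality for $v\leq a$. Since $\Phi^{p'}$ is non-decreasing and vanishes at $0$, Fubini's theorem and \eqref{dual} give $\Q(J_*)\leq\Q(I_N)=\K$. Consequently,
$$\mathcal R\geq\mathcal R_*:=\int_0^1\frac{{\rm d}v}{J_*}=\Big(\frac a{\omega_N}\Big)^{1/N}\Big(1+\frac{1-a}{Na}\Big)=\Big(\frac a{\omega_N}\Big)^{1/N}\frac{N-1}{N-p}.$$
This is the inequality $\kappa(N,p)\leq\kappa_*$. Also, $\log\kappa_*<\log p-(p-1)<0$.

\step{Step 3: the lower bound in \eqref{bounds}}
Let $U(v)=c(1+v^{p'/N})^{1-N/p}$ be the extremal of Bliss and Talenti \cite{Bl,Ta} in the volume variable, normalized by $\|U\|_q=1$. Put $\varphi=U^{q-1}$, so that $\|\varphi\|_{q'}=1$. The Euler--Lagrange equation reads $\Phi=\K^pI_N^p|U'|^{p-1}$. Thus
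$$U^q\dd v\qquad\text{and}\qquad\K^{-p'}I_N^{-p'}\Phi^{p'}\dd v=\K^pI_N^p|U'|^p\dd v$$
are probability measures. Let $m_0$ and $m_1$ be the respective means of $v^{-1/N}$.

The Beta integrals $b(z)=\int_0^\infty t^{z-1}(1+t^{p'})^{-N}\dd t$ satisfy $b(z+p')/b(z)=z/(Np'-p'-z)$. Hence
$$\frac{m_0}{m_1}=\frac{b(N-1)}{b(N)}\cdot\frac{b(N+p')}{b(N-1+p')}=\frac N{N-p}.$$

Let $g\in\mathcal G$ and $s>0$. Test the definition of $\mathcal G$ with $s^{-1/q'}\varphi(v/s)\mathbf 1_{(0,a)}(v)$. Since $p'>q'$, we get
$$\int_0^1g(v)\,s^{p'/q}\,\Phi\Big(\frac{\min\{v,a\}}s\Big)^{p'}\dd v\leq\K^{p'}\int_0^{a/s}U^q\dd v.$$
Integrate over $(0,\infty)$ against $s^{1/N-1}\dd s$. The right-hand side gives $N\K^{p'}a^{1/N}m_0$. For the left-hand side, a change of variables yields
$$\int_0^\infty s^{p'/q+1/N-1}\Phi(y/s)^{p'}\dd s=N\omega_N^{1/N}\K^{p'}m_1\,I_N(y)^{p'-1}.$$
It follows that
$$\int_0^1gJ_*^{p'-1}\dd v\leq\Big(\frac a{\omega_N}\Big)^{1/N}\frac N{N-p}=\frac N{N-1}\mathcal R_*.$$
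By H\"older's inequality,
$$\int_0^1g^{1/p'}\dd v\leq\Big(\int_0^1gJ_*^{p'-1}\dd v\Big)^{1/p'}\mathcal R_*^{1/p}\leq\Big(\frac N{N-1}\Big)^{1/p'}\mathcal R_*,$$
which is the required bound.

\step{Step 4: optimality}
Replacing $g$ by its non-increasing rearrangement preserves $\int g^{1/p'}$. It does not increase $\int g\Phi^{p'}$ for any non-decreasing $\Phi\geq0$. So only non-decreasing profiles are needed in the supremum defining $\mathcal R$. For every $\Cc>0$, Lemma \ref{block} now provides blocks $W_j$ with
\begin{equation}\label{optblocks}
\Q(I_{W_j})<\Cc,\qquad\limsup_{j\to\infty}|W_j|\leq\omega_N\,\kappa(N,p)(\K/\Cc)^N.
\end{equation}

Fix $j$. By \eqref{scal} and \eqref{min}, the profile $J=\min\{AI_N,I_{W_j}\}$ has $\Q(J)\leq\Cc$ for large $A$. Equip $\R_+$ with the image of Lebesgue measure under $v\mapsto\int_0^v1/J$. This space supports \eqref{GN}, because every admissible $f$ satisfies $|f(t)|\leq\int_t^\infty|f'|$. Its ball $[0,1)$ has measure at most $|W_j|$. Hence the constant in \eqref{opt} is optimal. \hfill$\square$

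\section{Manifolds with prescribed isoperimetric behaviour}\label{S5}

This section is independent of the exponents $p,q,r,\theta$.

\begin{proposition}\label{real}
Let $n\geq2$. There are constants $\varepsilon_n,C_0>0$ depending only on $n$, and for every integer $R\geq1$ a constant $C_R>0$ depending only on $n$ and $R$, such that the following holds.

Let $w:[0,\infty)\to\{2R^{n-1}k:k=1,2,\dots\}$ be non-decreasing and constant on each interval $[iR,(i+1)R)$. Put $V(t)=\int_0^tw$ and $I=w\circ V^{-1}$. Then there are a complete, connected, non-compact $n$-dimensional Riemannian manifold $(M,g)$ of non-positive sectional curvature and a point $x_0\in M$ such that
\begin{equation}\label{volup}
V_g(B_{x_0}(\rho))\leq V(\rho)+1\qquad\text{for all }\rho>0,
\end{equation}
and every domain in $M$, of volume $v$ and perimeter $P$, satisfies
\begin{enumerate}
\item[(a)] $P\geq I_n(v)$, if $v\leq\varepsilon_nR^n$;
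\item[(b)] $P\geq v/C_0$, if $2\leq v\leq w(0)/(4R^{n-1})$;
\item[(c)] $P\geq\min\{\eta^2v/C_R,\ (1-\eta)I((1-\eta)v)\}$, if $0<\eta\leq1/2$ and $v\geq2/\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k(t)=w(t)/(2R^{n-1})$ and $s=1/24$.

\step{Step 1: the construction}
For each positive integer $i\leq\sup k$, let $t_i=\min\{t:k(t)\geq i\}$. This is a multiple of $R$, and $t_1=0$. The $i$-th \emph{sheet} is a copy of the flat cylinder $(\R/R\Z)\times\R$, with coordinates $(x,y)$ and height function $h=t_i+|y|$. The integer grid divides it into unit squares.

Fix an integer $m\geq0$, a sign for $y$, and a unit interval of the grid for $x$. Each of the sheets $1,\dots,k(m)$ has exactly one square with these data on which $m\leq h\leq m+1$. We call these $k(m)$ squares a \emph{stack} of level $m$. Their coordinates differ by vertical translations by multiples of $R$.

In each square, identified with $[0,1]^2$ by a translation, mark the seven vertical segments $\{e/8\}\times[1/4,3/4]$, $1\leq e\leq7$. Colour the edges of the graph $\Gamma_{k(m)}$ from (F4) with seven colours, so that adjacent edges have different colours. In every stack of level $m$ and for every edge $ij$ of colour $e$, slit the squares $i$ and $j$ along their $e$-th segments. Then glue the left side of each slit to the right side of the other.

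We obtain a connected surface $S$ with a flat metric $g_0$, which has cone points of angle $4\pi$ at the ends of the slits. The function $h$ is well defined, proper and $1$-Lipschitz on $S$. Reduction of the coordinates modulo $R$ defines a branched covering
$$\Pi:S\to(\R/R\Z)^2,$$
which is a local isometry away from the cone points. Distinct branch values are at distance at least $1/8=3s$.

Near a cone point, $g_0=|\zeta|^2|{\rm d}\zeta|^2$ in a complex coordinate $\zeta$. Replace this metric by $e^{2\chi(\log|\zeta|)}|{\rm d}\zeta|^2$, where $\chi$ is a symmetric mollification of $\tau\mapsto\max\{\tau,\tau_0\}$. The function $\chi$ is convex, is constant near $-\infty$, and satisfies $\chi(\tau)\geq\tau$ with equality for $\tau\geq\tau_0+1$. The resulting metric $g\geq g_0$ on $S$ is therefore smooth, complete and non-positively curved. We take $\tau_0$ so negative, depending on the cone point, that the total added area $\delta$ satisfies
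\begin{equation}\label{delta}
\delta\leq\min\{\pi s^2/8,\ R^{2-n}\}.
\end{equation}

Let $M=S\times(\R/R\Z)^{n-2}$, with the product metrics again denoted by $g$ and $g_0$. Volumes and perimeters for $g_0$ are written $|\cdot|_0$ and $P_0$. For a domain $\Omega$ we have
\begin{equation}\label{compare}
|\Omega|_0\leq v\leq|\Omega|_0+1,\qquad P_0\leq P.
\end{equation}
Take $x_0$ with $h(x_0)=0$. Then $B_{x_0}(\rho)\subset\{h<\rho\}$ and $|\{h<\rho\}|_0=V(\rho)$, which proves \eqref{volup}.

\step{Step 2: proof of {\rm(a)} on the surface $S$}
We show that $P^2\geq4\pi v$ for each domain $\Omega\subset S$ with $v\leq R^2/(16\pi)$. We may assume that $\Omega$ is connected, that $\partial\Omega$ avoids the cone points, and that $P<R/2$. If every loop in $\Omega$ is contractible in $S$, then $\Omega$ lifts to the universal cover and (F1) applies. So assume that $\Omega$ contains a loop which is not contractible in $S$. We shall prove the inequality for $g_0$ with a margin that pays for the smoothing.

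Let $\mathcal N(z)$ be the number of preimages of $z$ in $\Omega$, counted with multiplicity. It is constant on each horizontal circle that misses $\Pi(\partial\Omega)$, and these circles cover more than half of the torus. Since $\int\mathcal N=|\Omega|_0<R^2/2$, one of them misses $\Pi(\Omega)$. The same holds for some vertical circle. We may thus regard $\Pi(\Omega)$ as a connected subset of the plane. Let $P_1$ be the perimeter of its convex hull.

Call a line $L$ \emph{generic} if it avoids the branch values in $\Pi(\Omega)$ and is transversal to $\Pi|_{\partial\Omega}$. In each direction, almost every line is generic. For such a line, $\Omega\cap\Pi^{-1}(L)$ consists of a finite number $\nu(L)$ of arcs, each mapped injectively into $L$. Parametrize lines by their angle in $[0,\pi)$ and their signed distance from the origin. Crofton's formula gives
\begin{equation}\label{crofton}
P_0=\int\nu(L)\dd L,\qquad P_1=\int\mathbf 1_{\{\nu\geq1\}}\dd L.
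\end{equation}
Call a generic line \emph{good} if $\nu(L)\leq1$.

We claim that, of any two orthogonal directions, at least one has a strip of width $s$ containing no good line of that direction. Otherwise there is a grid of good lines whose rectangles have sides shorter than $2s$. Each rectangle has diameter less than $3s$, so it contains at most one branch value. The components of its preimage are therefore discs.

A good line has at most one arc of $\Omega$ above it. By inserting subarcs of this arc, we can write any loop in $\Omega$, up to homotopy, as a product of conjugates of loops that each lie over one closed side of the line. Doing this for the lines of the first direction, we reduce to loops lying over strips. We then do the same for the second direction. The inserted subarcs stay over the given strip, because they project onto segments with endpoints in it. We are left with loops lying over single rectangles, and these are contractible in $S$. This contradicts our assumption and proves the claim.

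By the claim, the lines with $\nu\geq2$ have measure at least $\pi s/2$. Then \eqref{crofton} gives
$$P_1\geq\pi s/2,\qquad P_0-P_1\geq\pi s/2.$$
Let $A_j=\{\mathcal N\geq j\}$ for $j\geq1$. The perimeters of the $A_j$ add up to the total variation of $\mathcal N$, which is at most $P_0$. The perimeter of $A_1=\Pi(\Omega)$ is at least $P_1$, again by Crofton's formula. Apply the planar isoperimetric inequality to the convex hull of $A_1$ and to each $A_j$ with $j\geq2$:
$$4\pi|\Omega|_0=4\pi\sum_j|A_j|\leq P_1^2+(P_0-P_1)^2=P_0^2-2P_1(P_0-P_1)\leq P_0^2-\frac{\pi^2s^2}2.$$
By \eqref{delta}, we conclude that $4\pi v\leq4\pi(|\Omega|_0+\delta)\leq P_0^2\leq P^2$.

\step{Step 3: proof of {\rm(a)} in higher dimensions}
We rescale by $1/R$ and add the circles one at a time. Suppose that a $j$-dimensional manifold $Y$ satisfies $P\geq I_j(v)$ for $v\leq\varepsilon_j$. Let $\Omega\subset Y\times(\R/\Z)$ be a domain with $v\leq\varepsilon_{j+1}$ and $P<I_{j+1}(v)$. After a small perturbation, the volume $a(z)$ of its slice at $z\in\R/\Z$ is absolutely continuous, and $\int|a'|\leq P$. Thus $a\leq v+P$.

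Choose $\varepsilon_{j+1}$ so small that this forces $a\leq\min\{\varepsilon_j,4^{-j}\omega_j\}$. The co-area formula then gives, as in Schwarz symmetrization,
$$P\geq\int_0^1\sqrt{a'(z)^2+I_j(a(z))^2}\dd z.$$
The right-hand side is the perimeter of the subset of $\R^j\times(\R/\Z)$ whose slices are centred balls of volume $a(z)$. These balls have radius at most $1/4$, so the set embeds in $(\R/\Z)^{j+1}$. For small $\varepsilon_{j+1}$ this contradicts (F2). The choice of $\varepsilon_{j+1}$ depends only on $j$ and $\varepsilon_j$, so (a) follows by induction.

\step{Step 4: proof of {\rm(b)}}
From now on, sheets and stacks are multiplied by the torus factor, and each stack is subdivided by the unit grid of that factor. A stack of level $m$ then consists of $k(m)$ unit cubes. A \emph{layer} is the union of all stacks of a given level $m$ and a given sign. Its volume is $w(m)/2$.

Let $D$ be a stack or a layer. We claim that
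\begin{equation}\label{poinc}
\min\{|\Omega\cap D|_0,\ |D\setminus\Omega|_0\}\leq c\,P_0(\Omega;\operatorname{int}D),
\end{equation}
where $c=c(n)$ for stacks and $c=c(n,R)$ for layers.

Let $D_i$ be the part of $D$ in the $i$-th sheet, let $f=\mathbf 1_\Omega$, and let $f_i$ be the mean of $f$ on $D_i$. Divide $D$ into cubes of side $1/8$. Two cubes sharing a face form a flat box, on which the $L^1$ Poincar\'e inequality holds. The slits do not disconnect $D_i$, and the number of cubes in $D_i$ is bounded in terms of $n$, respectively of $n$ and $R$. Chaining the boxes gives
$$\int_{D_i}|f-f_i|\leq c\,P_0(\Omega;\operatorname{int}D_i).$$
If $ij$ is an edge of $\Gamma_{k(m)}$, then $D_i$ and $D_j$ share a face. Hence also
$$|f_i-f_j|\leq c\,P_0(\Omega;\operatorname{int}(D_i\cup D_j)).$$
All the $D_i$ have the same volume. Summing and using (F4), we bound $\int_D|f-\bar f|$, where $\bar f$ is the mean on $D$, by the right-hand side of \eqref{poinc}. This proves the claim.

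Let $C_0/2$ and $C_R/2$ be the constants in \eqref{poinc} for stacks and for layers. If $v\leq k(0)/2$, then $\Omega$ fills at most half of each stack. Summing \eqref{poinc} over the stacks and using \eqref{compare}, we get $v-1\leq C_0P/2$. This implies (b).

\step{Step 5: proof of {\rm(c)}}
The slits are vertical, so almost every line in the $y$-direction of a sheet remains a full line in $M$. If it meets the interior of $\Omega$, it meets $\partial\Omega$ at least twice. It meets any given layer in length at most $1$. Hence
$$2|\Omega\cap D|_0\leq P\qquad\text{for every layer }D.$$

Suppose that $P<(1-\eta)I((1-\eta)v)$. Since $w$ is non-decreasing, the layers with $w(m)\leq P/(1-\eta)$ have total volume at most $(1-\eta)v$. Every other layer satisfies $|\Omega\cap D|_0\leq P/2<(1-\eta)|D|_0$. For such a layer, the left-hand side of \eqref{poinc} is at least $\eta|\Omega\cap D|_0$. Summing over all layers,
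$$v\leq1+(1-\eta)v+\frac{C_RP}{2\eta}.$$
For $v\geq2/\eta$ this gives $P\geq\eta^2v/C_R$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

We need two facts about profiles. The first supplies a suitable block for every inequality of the family. The second allows us to attach a block at a large scale with no loss in the constant.

\subsection{A block of less than Euclidean volume}

\begin{lemma}\label{small}
For all parameters as in \eqref{bal}, there is a block $W$ with $\Q(I_W)<\K$ and $|W|<\omega_N$.
\end{lemma}

\begin{proof}
For small $\delta>0$, let $J(v)=I_N(\min\{v,1\})$ on $(0,1+\delta)$, extended by $\infty$. In the notation of Lemma \ref{block},
$$b\,\ell^{-N}=\omega_N\frac{1+\delta}{(1+\delta/N)^N}=\omega_N\Big(1-\frac{N-1}{2N}\delta^2+O(\delta^3)\Big).$$
It is therefore enough to prove that $\Q(J)\leq\K(1+o(\delta^2))$.

Let $u\in\mathcal U\setminus\{0\}$ satisfy $F\geq\K^qE^\alpha G^\gamma$, where $F=F(u)$, $E=E_J(u)$ and $G=G(u)$. Other functions need not be considered. Then $u$ vanishes on $[1+\delta,\infty)$. Normalize $G=1$, put $\tau=u(1)\leq1$, and let $E_1$ be the part of $E$ coming from $(1,1+\delta)$. All estimates below are uniform in $u$. Since $E_{I_N}(u)\leq E+O(\delta)E_1$, it suffices to show that
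\begin{equation}\label{goal}
E_1/E=o(\delta).
\end{equation}

Stretch the last interval: let $\tilde u=u$ on $[0,1]$ and $\tilde u(1+v)=u(1+v/2)$ for $v\geq0$. For small $\delta$ and some $c=c(p)>0$,
$$F(\tilde u)\geq F,\qquad G(\tilde u)\leq1+\delta\tau^r,\qquad E_{I_N}(\tilde u)\leq E-E_1+2^{1-p}(1+2\delta)^pE_1\leq E-cE_1.$$
The model inequality for $\tilde u$ gives $1\leq(1-cE_1/E)^\alpha(1+\delta\tau^r)^\gamma$, and so
\begin{equation}\label{E1}
E_1/E\leq\frac\gamma{c\alpha}\,\delta\tau^r.
\end{equation}
If $\theta=1$, then $\gamma=0$ and \eqref{goal} holds. If $\theta<1$, it remains to show that $\tau=o(1)$.

By H\"older's inequality and \eqref{E1}, $\tau=O(\delta^{1/p'})E_1^{1/p}=O(\delta)E^{1/p}$. Since $\tau\leq\tau^\theta$ and $\|u\|_q\geq\K E^{\theta/p}$, this gives $\tau=O(\delta^\theta)\|u\|_q$. Hence $u_-=(u-\tau)_+$ satisfies $F(u_-)\geq(1-o(1))F$. Also $E_{I_N}(u_-)\leq E$. The model inequality for $u_-$ now yields $G(u_-)\geq1-o(1)$.

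On $[1/2,1]$ we have $\tau\leq u\leq2^{1/r}$. Therefore
$$\frac12\min_{\tau\leq z\leq2^{1/r}}\big(z^r-(z-\tau)^r\big)\leq1-G(u_-)=o(1),$$
which forces $\tau=o(1)$.
\end{proof}

\subsection{Gluing of profiles}

\begin{lemma}\label{glue}
Let $B$ be a non-decreasing profile with $\inf B>0$, infinite on some interval $[b,\infty)$, and such that $\Q(B)<\Cc$. For every $\Lambda\geq1$ there is $A\geq\Lambda$ with the following property.

Let $a>0$, and let $J$ be a profile with $\Q(J)\leq\Cc$ and $cI_N\leq J\leq\Lambda I_N$ for some $c>0$. Then, for all sufficiently large $\lambda$, the profile
$$\tilde J=J\ \text{ on }(0,a),\qquad\tilde J=\min\{AI_N,B_\lambda\}\ \text{ on }[a,\infty)$$
satisfies $\Q(\tilde J)\leq\Cc$ and $\tilde cI_N\leq\tilde J\leq AI_N$ for some $\tilde c>0$.
\end{lemma}

\begin{proof}
Only the bound on $\Q(\tilde J)$ needs a proof. Fix $C'\in(\Q(B),\Cc)$, and then $\varepsilon,\delta\in(0,1)$ such that
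$$(1+\varepsilon)C'^q\leq(1-\varepsilon)^\sigma\Cc^q,\qquad2^r\delta\leq\varepsilon,\qquad2^p\delta^{p-1}\leq\varepsilon.$$
Put $H=\min\{AI_N,B_\lambda\}$. By \eqref{scal} and \eqref{min}, we can choose $A$, independently of $a$, $J$ and $\lambda$, so that
$$\Q(H)\leq C',\qquad 2A^{-p'}\leq\delta^2\Lambda^{-p'}.$$

\step{Step 1: reduction}
Let $u\in\mathcal U$ have finite energy. Split $F(u)$, $E_{\tilde J}(u)$ and $G(u)$ into the contributions $F_-,E_-,G_-$ of $(0,a)$ and $F_+,E_+,G_+$ of $(a,\infty)$. Since $H$ is non-decreasing, the definition of $\Q(H)$ applied to $u(a+\cdot)$ gives $F_+\leq C'^qE_+^\alpha G_+^\gamma$.

It suffices to find $u_1\in\mathcal U$ with
\begin{equation}\label{u1}
F_-\leq F(u_1)+\varepsilon F_+,\qquad E_J(u_1)\leq E_-+\varepsilon E_+,\qquad G(u_1)\leq G_-+\varepsilon G_+.
\end{equation}
Indeed, the function $(y,z)\mapsto y^\alpha z^\gamma$ is superadditive, because $\alpha+\gamma\geq1$. So \eqref{u1} implies
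\begin{align*}
F(u)&\leq\Cc^q(E_-+\varepsilon E_+)^\alpha(G_-+\varepsilon G_+)^\gamma+\Cc^q\big((1-\varepsilon)E_+\big)^\alpha\big((1-\varepsilon)G_+\big)^\gamma\\
&\leq\Cc^qE_{\tilde J}(u)^\alpha G(u)^\gamma.
\end{align*}

Put $\tau=u(a)$. If $\tau=0$, take $u_1=u$. Otherwise choose $L>0$ with $u(a+L)=\tau/2$. By H\"older's inequality, the least $J$-energy of a drop by $\tau$ over an interval is $\tau^p(\int J^{-p'})^{1-p}$. It is attained when the derivative is proportional to $J^{-p'}$, and we call this minimizer a \emph{ramp}. In particular,
\begin{equation}\label{outer}
F_+\geq L(\tau/2)^q,\qquad G_+\geq L(\tau/2)^r,\qquad E_+\geq(\tau/2)^p\Big(\int_a^{a+L}H^{-p'}\Big)^{1-p}.
\end{equation}

\step{Step 2: the case where $p>N$ and $L$ is large}
Here $\beta<1$. Hence $\Gamma=\int_0^aJ^{-p'}$ is finite, and there is $\ell>a$ with $\int_a^\ell J^{-p'}\geq2^{p'}\Gamma$. Put $L_0=4^{q+r}\ell/\varepsilon$, and suppose that $L>L_0$. By \eqref{outer},
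$$(2\tau)^qa\leq\varepsilon F_+,\qquad(2\tau)^r\ell\leq\varepsilon G_+.$$

If $u(0)\leq2\tau$, then $u_1=0$ satisfies \eqref{u1}. Otherwise choose $v_1<a$ with $u(v_1)=2\tau$. Let $u_1=u$ on $[0,v_1]$, followed by the ramp from $2\tau$ to $0$ on $[v_1,\ell]$. The energy of this ramp is at most
$$(2\tau)^p(2^{p'}\Gamma)^{1-p}=\tau^p\Gamma^{1-p}\leq\int_{v_1}^a|u'|^pJ^p.$$
So \eqref{u1} holds again.

\step{Step 3: the case where $p\leq N$ or $L\leq L_0$}
We have $B_\lambda^{-p'}\leq c_1\lambda^{-\beta}\mathbf 1_{(0,b\lambda)}$. With $L'=\min\{L,b\lambda\}$, it follows that
$$\frac{\int_a^{a+L}B_\lambda^{-p'}}{\int_a^{a+L}I_N^{-p'}}\leq\frac{c_2\lambda^{-\beta}L'}{\int_a^{a+L'}v^{-\beta}\dd v}.$$
The right-hand side increases with $L'$. As $\lambda\to\infty$, it tends to $0$ uniformly for bounded $L$. If $p\leq N$, that is, $\beta\geq1$, the convergence is uniform in all $L$, as one sees by taking $L'=b\lambda$.

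Hence, for $\lambda$ beyond a threshold independent of $u$,
$$\int_a^{a+L}H^{-p'}\leq\delta^2\Lambda^{-p'}\int_a^{a+L}I_N^{-p'}\leq\delta\int_a^{a+\delta L}J^{-p'}.$$
The last step uses $J\leq\Lambda I_N$ and the monotonicity of $I_N$.

Let $u_1=u$ on $[0,a]$, followed by the ramp from $\tau$ to $0$ on $[a,a+\delta L]$. By \eqref{outer}, this ramp has energy at most $2^p\delta^{p-1}E_+\leq\varepsilon E_+$. Its contribution to $G(u_1)$ is at most $\delta L\tau^r\leq\varepsilon G_+$. This proves \eqref{u1}.
\end{proof}

\subsection{Conclusion of the proof}
Let $N=n$ and $\Cc\geq\K$, and let $W_1,W_2,\dots$ be blocks with $\Q(I_{W_j})<\Cc$. We construct a manifold as in Proposition \ref{real} which supports \eqref{GN} with constant $\Cc$ and satisfies
\begin{equation}\label{aim}
\liminf_{\rho\to\infty}\rho^{-n}V_g(B_{x_0}(\rho))\leq\liminf_{j\to\infty}|W_j|.
\end{equation}
The left-hand side does not depend on the centre. Part (i) then follows by taking every $W_j$ equal to the block of Lemma \ref{small}. Part (ii) follows from \eqref{optblocks} and \eqref{opt}.

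\step{Step 1: choice of the constants}
Choose $1/2\geq\eta_1\geq\eta_2\geq\dots>0$ so small that the profiles
$$B^j(v)=(1-\eta_j)I_{W_j}((1-\eta_j)v)$$
still satisfy $\Q(B^j)<\Cc$. This is possible by \eqref{scal}. Put $A_0=1$, and let $A_j$ be the constant given by Lemma \ref{glue} for $B=B^j$ and $\Lambda=A_{j-1}$.

Since $C_0$ does not depend on $R$, we can fix $R$ so large that $a_0=\varepsilon_nR^n$ satisfies
\begin{equation}\label{a0}
a_0\geq2/\eta_1,\qquad v/C_0\geq A_1I_n(v)\quad\text{for }v\geq a_0.
\end{equation}

\step{Step 2: choice of the scales}
Put $J^0=I_n$ and $\rho_0=0$. Given $\rho_j>0$, write
$$\lambda_j=\rho_j^n,\qquad a_j=\frac{\lambda_j|W_j|}{1-\eta_j},\qquad w_j(t)=\rho_j^{n-1}W_j(t/\rho_j)\quad(0\leq t<\rho_j).$$
We choose $\rho_1<\rho_2<\dots$ successively, as large and sufficiently divisible integers, so that the following conditions hold.
\begin{enumerate}
\item[(1)] The number $\rho_j$ and the jump points of $w_j$ are multiples of $R$, and the values of $w_j$ are multiples of $2R^{n-1}$. If $j\geq2$, then $w_j(0)\geq\sup w_{j-1}$.
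\item[(2)] The profile $J^j$, equal to $J^{j-1}$ on $(0,a_{j-1})$ and to $\min\{A_jI_n,(B^j)_{\lambda_j}\}$ on $[a_{j-1},\infty)$, satisfies $\Q(J^j)\leq\Cc$.
\item[(3)] We have $a_j\geq\max\{a_{j-1}+1,2/\eta_{j+1}\}$, and $\eta_{j+1}^2v/C_R\geq A_{j+1}I_n(v)$ for $v\geq a_j$.
\item[(4)] We have $\eta_1^2v/C_R\geq A_1I_n(v)$ for $v\geq w_1(0)/(4R^{n-1})$.
\end{enumerate}
Condition (2) is provided by Lemma \ref{glue}. The profiles $J^j$ stabilize on bounded intervals. Functions in $\mathcal U$ have compact support, so the limit profile $J$ satisfies $\Q(J)\leq\Cc$.

Let $w=w_j$ on $[\rho_{j-1},\rho_j)$, and let $M$, $V$ and $I$ be as in Proposition \ref{real}. Put $V_j(t)=\int_0^tw_j$. By (1), $w\leq w_j$ on $[0,\rho_j)$, so $V\leq V_j$ on $[0,\rho_j]$. In particular $V(\rho_j)\leq\rho_j^n|W_j|$, and \eqref{aim} follows from \eqref{volup}.

\step{Step 3: the isoperimetric bound}
By (F3), it remains to show that $P\geq J(v)$ for every domain in $M$. For $v<a_0$ this is Proposition \ref{real}(a).

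Let $a_{j-1}\leq v<a_j$, and put $v'=(1-\eta_j)v$. The monotonicity of $(\eta_j)$ gives $V(\rho_{j-1})\leq v'<V_j(\rho_j)$. Thus $V^{-1}(v')$ is at least $\rho_{j-1}$ and at least $V_j^{-1}(v')$. It follows that $I(v')\geq w_j(V_j^{-1}(v'))$, that is,
$$(1-\eta_j)I((1-\eta_j)v)\geq(B^j)_{\lambda_j}(v).$$

If $j=1$ and $v\leq w(0)/(4R^{n-1})$, then Proposition \ref{real}(b) and \eqref{a0} give $P\geq A_1I_n(v)\geq J(v)$. In all other cases, Proposition \ref{real}(c) with $\eta=\eta_j$, together with (3) or (4), gives
$$P\geq\min\{A_jI_n(v),\ (B^j)_{\lambda_j}(v)\}=J(v).$$
The proof of Theorem \ref{T3} is complete. \hfill$\square$

\section{Final comments}\label{S7}

\subsection{${\sf CD}(0,N)$ spaces}
On a ${\sf CD}(0,N)$ space, $\Theta_x$ is non-increasing and tends to the asymptotic volume ratio ${\sf AVR}(X)$. By Theorem \ref{T1}, every constant in \eqref{GN} satisfies $\Cc\geq{\sf AVR}(X)^{-\theta/N}\K$. Hence the optimality of the constant in \cite[Theorem 1.2]{Kr} requires no hypothesis on extremal functions.

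\subsection{Small balls when $n=3$ and $p=2$}
In this one case there is a short classical route to the failure of \eqref{conj} at small radii, for which we claim no novelty. The two-ended Schwarzschild metric is complete, scalar flat and conformal to $\R^3\setminus\{0\}$. It therefore supports \eqref{Sob} with $\Cc=\K$. In Gray's expansion \cite{Gr} of $\Theta_x(\rho)$, the coefficient of $\rho^2$ vanishes, and that of $\rho^4$ is a positive multiple of $8|{\rm Ric}|^2-3|{\rm Rm}|^2=-4|{\rm Ric}|^2<0$. This argument has the opposite sign for $n\geq4$. It says nothing about large balls or about the optimal constant.

\subsection{Open questions}
We have no closed formula for $\kappa(N,p)$, only the characterization \eqref{kappa} and the bounds \eqref{bounds}. For $\theta<1$, Lemma \ref{rough} and Theorem \ref{T3} place the optimal non-collapsing constant strictly between $0$ and $1$, but we do not identify it. Finally, our manifolds have infinite topological type. We do not know whether $\kappa(n,p)$ remains optimal among complete metrics on $\R^n$.

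\end{document}
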